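# Reconstruction of Random Nearest-Neighbor Graphs: Breaking the $n^{2/(d+2)}$ degree barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-nearest-neighbor graph of $n$ random points in $\mathbb R^d$, each point has a directed edge to the $k$ points closest to it. Neighborhoods shrink where the points are dense, so the graph looks nearly the same everywhere. We ask when its adjacency matrix determines the points, up to rigid motion and scaling, if neither the density nor its support is known. Earlier guarantees need $k$ to be polynomially large, and estimators that work one neighborhood at a time stop at $k\approx n^{2/(d+2)}$. We give a polynomial-time algorithm that, in any fixed dimension $d\ge2$, reconstructs every point with vanishing error already for $k=(\log n)^C$. It works for any smooth positive density on a convex body, and it also recovers the density and the geodesic distances of an unknown closed manifold. For $d=1$ we prove the opposite: if $k\le n^{1/20}$, the distribution of the graph is asymptotically independent of the density. Thus polylogarithmically many neighbors suffice exactly when $d\ge2$.

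## 1 Introduction

A graph built from points in space retains some information about where those points were. Recovering their positions is the basic task of latent space modeling, sensor localization and manifold learning, and one would like to know when it can provably be done.

Dani, Díaz, Hayes and Moore [6] studied this question for uniform points in a square, joined when they lie within a fixed radius. They reconstructed the positions with an error that can be much smaller than that radius. Their model comes with a ruler, since all neighborhoods have the same size. The graphs most often used in data analysis have no such ruler. There the points come from an unknown density, each is joined to its $k$ nearest neighbors, and $k$ is small. The size of a neighborhood is then one of the unknowns, and it varies from place to place. We show that these sparse graphs still determine their geometry.

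### 1.1 Random nearest-neighbor graph models.

Let $\Omega\subset\mathbb R^d$ be a convex body, i.e., a compact convex set with nonempty interior. Let $p$ be a positive probability density on $\Omega$ with Lipschitz gradient. Draw $n$ independent points from $p$, and write $v\to u$ if $u$ is one of the $k$ other points closest to $v$. These edges form the directed graph $G$. We identify vertices with their positions, and write $N(v)=\{u:v\to u\}$ and $\rho_v=\max_{u\in N(v)}\|u-v\|$.

Two vertices are *adjacent* if they are joined in at least one direction, and $d_G$ is the resulting graph distance. An edge is *one-way* if its reverse is absent. With $\omega$ the volume of the unit ball, put
$$r(x)=\Big(\frac{k}{\omega\, n\,p(x)}\Big)^{1/d},\qquad r_*=(k/n)^{1/d}.$$
Away from the boundary, $\rho_v\approx r(v)=\Theta(r_*)$.

### 1.2 The reconstruction problem.

We are given $G$ and $d$, but not $\Omega$ or $p$. A similarity of $\mathbb R^d$, i.e., an isometry composed with a scaling, does not change $G$. We therefore measure an embedding $\phi$ by its *distortion*
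$$d^*(\phi)=\inf_{\sigma\text{ a similarity}}\ \max_v\|\sigma(\phi(v))-v\| .$$
Since $\Omega$ is fixed, the goal is $d^*\to0$.

The distance estimates of [6] carry over to this model, but they measure length in units of the unknown $r(x)$. Likewise, graph distances see the length element $p(x)^{1/d}\|dx\|$ rather than the Euclidean one [1]. That element is unchanged if the point cloud is pushed through a conformal map, such as an inversion. The difficulty is to compare the values of $r$, or equivalently of $p$, at distant places.

### 1.3 Our contribution and previous work.

Von Luxburg and Alamgir [13] proposed estimating $\nabla\log p$ from local imbalances in edge counts and integrating it along paths. Terada and von Luxburg [15] gave a consistency theorem for reconstructing the points when $k$ is polynomially large. Hashimoto, Sun and Jaakkola [9] used the stationary distribution of the random walk on $G$, for $k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}$. Their experiments suggest that logarithmic degree may be enough, but to our knowledge no guarantee was known for any $k=n^{o(1)}$.

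The exponent $2/(d+2)$ has a simple explanation. Across one neighborhood the density changes by a fraction of order $r_*$, while vertex counts fluctuate by a fraction $k^{-1/2}$. These balance at $k=n^{2/(d+2)}$.

We prove the following, where $\Lambda=\min\{k,n/k\}$.

* If $d\ge2$ and $\Lambda\ge(\log n)^{40d^3}$, a deterministic polynomial-time algorithm achieves $d^*=O(\Lambda^{-1/(20d^2)})$ with high probability. It estimates all ratios $p(u)/p(v)$ to the same accuracy (Theorem 5.1).
* For $(\log n)^{40d^3}\le k\le n^{1/(2d+1)}$, the same method recovers the density and all geodesic distances, up to scale, on an unknown closed submanifold of dimension $d\ge2$ (Theorem 6.1).
* If $d=1$ and $k\le n^{1/20}$, reconstruction is impossible (Theorem 6.2).

We have not optimized the exponents, and we do not reach $k=\Theta(\log n)$, the order of the connectivity threshold [4].

As in [13], our signal is a local imbalance. One-way edges tend to point from large neighborhoods to small ones, and hence up the density gradient. At one vertex this effect has size $r_*$ and is hidden by noise of size $k^{-1/2}$. Averaging over $n/k$ disjoint neighborhoods would reduce the noise to $n^{-1/2}$, which is below $r_*$ when $d\ge2$. However, to average we must point all the measurements in a common direction, and that direction has to be inferred from the same graph. Its errors are correlated with the noise. For polylogarithmic $k$, the resulting bias can be far larger than the polynomially small signal.

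We arrange for this bias to be the same everywhere. Before each measurement, a *probe* takes about $\log n$ steps along a nearly straight line, into a part of the graph that played no role in aiming it. It keeps its direction but forgets, exponentially fast, how it was aimed. Its bias is then a constant depending only on $n,k,d$, which cancels when we subtract measurements made in opposite directions.

### 1.4 Other related work.

For graphs with a fixed connection radius, see [7,6,3]; the last of these also treats graph distances in nearest-neighbor graphs. Dubin, Gorski and Michelen [8] recover a manifold from such a graph at bounded degree, under uniform sampling. Huang, Jiradilok and Mossel [10,11] recover distances on manifolds when edge probabilities are a function of distance. In those models the connection rule supplies a common unit of length. Reconstruction from distance comparisons is studied in [2].

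From [6] we borrow the lens estimate of short distances, the device of shifting it to get an upper bound, the use of deep vertices, and the final triangulation. Our proof that the probe forgets is a form of the splitting technique for Markov chains [14], and resembles the forced steps used for random walks in random environments [5].

### 1.5 Organization of the paper.

Section 2 gives concentration bounds and a way to detect the boundary. Section 3 estimates distances in units of the local radius. Section 4 constructs the probe and estimates the density gradient, and Section 5 turns this into a reconstruction. Section 6 treats manifolds and the line. Section 7 lists open questions.

## 2 Preliminaries

Until Section 6.2 we assume that $d\ge2$, that $\Lambda\ge(\log n)^{40d^3}$, and that $n$ is large. Set
$$\eta=\Lambda^{-1/(10d^2)},\quad \varepsilon=\eta^3,\quad \ell=\varepsilon/r_*,\quad m=\lceil\log n\rceil,\quad \zeta=\frac{\log n}{\sqrt k}+r_*\log^2n .$$
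Both $r_*$ and $k^{-1/2}$ are at most $\eta^{10d}$, and
$$(\log n)^{2d}\le\eta^{-1/2},\qquad mr_*\le\zeta\le\eta^{9d}. \tag{1}$$
The constants $c,C$ and those hidden in $O(\cdot)$ may depend on $d,\Omega,p$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if it fails with negligible probability.

### 2.1 Concentration of Measure

Besides the inequalities of Bernstein and Azuma, we use two standard facts. The first is Mecke's formula [12]: for a Poisson process $X$ of intensity $f$,
$$\mathbb E\sum_{x\in X}H(x,X)=\int\mathbb E\,H(x,X\cup\{x\})\,f(x)\,dx .$$
The second is the Hellinger bound on total variation. For Poisson processes of intensities $f_1,f_2$ it reads
$$d_{TV}\le\Big(\int(\sqrt{f_1}-\sqrt{f_2})^2\Big)^{1/2}. \tag{2}$$
Similarly, changing the densities of $n$ independent points by factors $1+O(s)$ changes their joint law by $O(s\sqrt n)$ in total variation.

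A *lens* is the intersection of two balls, which may coincide.

**Lemma 2.1.** *Fix a constant $K$. Consider $n$ independent points with density $p$, or a Poisson process of intensity at most $Kn$ on a bounded region. W.o.p., the number of points in every lens with radii at most $Kr_*$ is within $\frac12\sqrt k\log n$ of its expectation.*

*Proof.* Each expectation is $O(k)$, so by Bernstein's inequality a deviation of $\frac14\sqrt k\log n$ has probability $e^{-\Omega(\log^2n)}$. Take a union bound over the $n^{O(1)}$ lenses whose centers and radii lie on a grid of mesh $n^{-3}$. Every lens lies between two of these whose expected counts differ by at most $1$. ∎

Fix a sufficiently large $K$. A sample is *typical* if every such lens $L$ contains $n\int_Lp\pm\sqrt k\log n$ points.

To *rescale at $x$* is to apply the map $y\mapsto(y-x)/r(x)$. This turns the intensity $np$ into $\kappa g$, where $\kappa=k/\omega$ and $g(y)=p(x+r(x)y)/p(x)$. On $B(0,100m)$ we have
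$$g(0)=1,\qquad\nabla\log g=\gamma+O(mr_*^2),\qquad \|\gamma\|=O(r_*), \tag{3}$$
where $\gamma=r(x)\nabla\log p(x)$.

**Definition 2.2.** A point set is *regular in $A$* if every lens $L\subseteq A$ with radii at most $2$ contains $\kappa\operatorname{vol}(L)\pm\zeta k$ points.

Since $g=1+O(mr_*)$, a typical sample rescaled at any $x$ is regular in the part of $B(0,100m)$ that corresponds to $\Omega$. Statements about regular sets always use rescaled units.

**Lemma 2.3.** *Let $v$ be a vertex. If the points are regular in $B(v,2)$, then $\rho_v=1+O(\zeta)$. If they are regular in $B(v,4)$, then only $O(\zeta k)$ vertices of $B(v,3/2)$ are joined to $v$ by a one-way edge.*

*Proof.* For the first claim, count the points in the balls of radius $1\pm C\zeta$. For the second, such a vertex $u$ has $\|u-v\|$ between $\rho_u$ and $\rho_v$. Hence it lies in a shell of width $O(\zeta)$ around $v$, and this shell has $O(\zeta k)$ points. ∎

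### 2.2 Deep Vertices

Neighborhoods swell near the boundary. This creates many one-way edges, which lets us find the boundary from the graph.

**Definition 2.4.** A vertex is *lopsided* if it has at least $k/\log n$ outgoing one-way edges. The *depth* of $v$ is its graph distance to the nearest lopsided vertex, or $\infty$ if there is none. We call $v$ *deep*, *central* or *inner* if its depth is at least $\log n$, $\ell\log n$ or $\ell\log^2n$ respectively.

**Lemma 2.5.** *In a typical sample, all vertices $u,v$ satisfy*
$$\frac{c\|u-v\|}{r_*}\le d_G(u,v)\le \frac{C\|u-v\|}{r_*}+C,\qquad \frac{c\operatorname{dist}(v,\partial\Omega)}{r_*}-C\le\operatorname{depth}(v)\le\frac{C\operatorname{dist}(v,\partial\Omega)}{r_*}+C .$$

*Proof.* Fix $x_0$ in the interior of $\Omega$. By convexity, moving a distance $s\le\|y-x_0\|$ from $y\in\Omega$ towards $x_0$ reaches a point at distance at least $cs$ from $\partial\Omega$. So every small ball centered in $\Omega$ has a constant fraction of its volume in $\Omega$.

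Let $\rho(y)$ be the distance from $y$ to its $(k+1)$st nearest sample point. This function is $1$-Lipschitz, equals $\rho_v$ at a vertex $v$, and is $\Theta(r_*)$ on $\Omega$. This gives the lower bound on $d_G$. For the upper bound, choose vertices close to points spaced $cr_*$ apart on the segment $[u,v]$.

By Lemma 2.3, all lopsided vertices lie within $Cr_*$ of $\partial\Omega$. It remains to find one within $Cr_*$ of any $y_0\in\partial\Omega$. At most half of a ball centered at $y_0$ lies in $\Omega$, so $\rho(y_0)\ge(2^{1/d}-o(1))r(y_0)$. For a constant $\alpha<1/10$, obtain $y_{j+1}$ by moving a distance $(1-\alpha)\rho(y_j)$ from $y_j$ towards $x_0$. After a constant number $J$ of moves, independent of $\alpha$, we are far enough from the boundary that $\rho(y_J)=(1+o(1))r(y_0)$.

Choose $\alpha$ so that $(1-2\alpha)^J2^{1/d}>1$. Then $\rho(y_{j+1})<(1-2\alpha)\rho(y_j)$ for some $j<J$. Any vertices $v$ and $u$ within $\alpha\rho(y_j)/5$ of $y_j$ and $y_{j+1}$ respectively satisfy $\rho_u<\|u-v\|<\rho_v$. There are at least $ck$ choices for each, so any such $v$ is lopsided. ∎

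We call a point *interior* if it is at least $\varepsilon\sqrt{\log n}$ from $\partial\Omega$. In a typical sample, central vertices are interior, and all vertices within $O(\varepsilon)$ of an interior point are deep.

## 3 Distance Estimation in Units of the Local Radius

### 3.1 Estimating short-range distances: Lenses

Let $\omega\Phi(s)$ be the volume of the intersection of two unit balls whose centers are $s\in[0,2]$ apart. Give each adjacent pair the length
$$\lambda(u,v)=\Phi^{-1}\big(|N(u)\cap N(v)|/k\big)+\varepsilon .$$
It suffices to tabulate $\Phi^{-1}$ to within $\varepsilon/2$.

**Lemma 3.1.** *(a) If $u,v$ are adjacent and the points are regular in $B(u,2)\cup B(v,2)$, then $\|u-v\|\le\lambda(u,v)\le\|u-v\|+2\varepsilon$.*

*(b) Let $u,v$ be any vertices, and suppose the points are regular within distance $2+\varepsilon$ of $[u,v]$. Then some path from $u$ to $v$ stays within $\varepsilon$ of this segment and has length at most $(1+8\varepsilon)\|u-v\|+4\varepsilon$.*

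*Proof.* (a) By Lemma 2.3 and regularity, $|N(u)\cap N(v)|/k=\Phi(\|u-v\|)+O(\zeta)$ and $\|u-v\|\le1+O(\zeta)$. The claim follows because $\Phi'$ is bounded away from zero on $[0,3/2]$ and $\zeta=o(\varepsilon)$.

(b) Cut the segment into $\lceil2\|u-v\|\rceil$ equal pieces. Since $\varepsilon^d>\zeta$, there is a vertex within $\varepsilon$ of each cut point. Consecutive vertices are adjacent, and each edge has length at most $4\varepsilon$ more than its piece. ∎

### 3.2 Estimating long-range distances and directions

Let $\hat d$ be the shortest-path distance with edge lengths $\lambda$, using only deep vertices. From now on, "shortest path" refers to $\hat d$. In the next two lemmas the sample is typical, $w$ is an interior point, and $u,v$ are vertices within $O(\varepsilon)$ of $w$.

**Lemma 3.2.** *We have $\hat d(u,v)=(1+O(\varepsilon))\|u-v\|/r(w)+O(\varepsilon)$. Moreover, any path of deep vertices that starts at $u$ and has length $O(\ell)$ stays within $O(\varepsilon)$ of $w$.*

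*Proof.* Apply Lemma 3.1(a) to each edge, after rescaling at one of its ends. A path of length $O(\ell)$ then has Euclidean length $O(\ell r_*)=O(\varepsilon)$. Within this distance of $w$ we have $r(\cdot)=(1+O(\varepsilon))r(w)$. The construction in Lemma 3.1(b) now gives the upper bound, and the triangle inequality gives the lower bound. ∎

Shortest paths also carry a direction from large scales down to a single neighborhood.

**Lemma 3.3.** *Suppose $\|u-v\|\ge10r(w)$. If $y$ lies on a shortest path from $u$ to $v$ and $\|y-v\|\ge r(w)$, then the angle between $v-y$ and $v-u$ is $O(\eta)$.*

*Proof.* Walk back from $y$ along the path until the $\hat d$-distance to $v$ has doubled or we reach $u$, and call this vertex $y'$. Edges have length less than $2$, so $\|y'-v\|=\Theta(\|y-v\|)$. Subpaths of shortest paths are shortest, so Lemma 3.2 gives
$$\|y'-y\|+\|y-v\|\le(1+O(\varepsilon))\|y'-v\| .$$
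By the law of cosines, the angle between $v-y$ and $v-y'$ is $O(\sqrt\varepsilon)$. We reach $u$ after $O(\log n)$ repetitions, and $\sqrt\varepsilon\log n\le\eta$. ∎

## 4 Density Estimation: Breaking the $n^{2/(d+2)}$ barrier

### 4.1 The probe

For deep vertices $a,b,u$, define
$$t_{ab}(u)=\frac{\hat d(a,u)^2-\hat d(b,u)^2-\hat d(a,b)^2}{2\,\hat d(a,b)},$$
$$C_s(a,b)=\big\{u:\ \hat d(b,u)\le50,\ \ \hat d(b,u)^2-2s\,t_{ab}(u)+s^2\le\eta^2\big\}.$$
Let $e$ be the unit vector from $a$ to $b$. With exact rescaled distances, $t_{ab}(u)$ would be $\langle u-b,e\rangle$, and $C_s(a,b)$ would consist of the vertices in $B(b+se,\eta)$.

The state of the probe is a pair $(a,b)$. In one step it moves to a uniformly random pair in $C_{20}(a,b)\times C_{40}(a,b)$. After $m$ steps it reports the value, at its current state, of
$$S(a,b)=\frac1k\sum_u\big(\mathbb 1[u\to b]-\mathbb 1[b\to u]\big)\,t_{ab}(u). \tag{4}$$
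Let $V(a,b)$ be the expected report of a probe started at $(a,b)$. It is a function of $G$, computable by dynamic programming over pairs of vertices.

For the analysis we need a version of the probe that is local and bounded on every point set. We work in rescaled units. A *marker* is a pair $\mu=(a,b)$ with $18\le\|a-b\|\le22$. It has a direction $e_\mu=(b-a)/\|b-a\|$, targets $z_s=b+se_\mu$, and *target balls* $B(z_{20},\eta)$ and $B(z_{40},\eta)$. Its *tube* $T(\mu)$ is the set of points within distance $4$ of $[a,z_{40}]$. For a marker made of vertices, define the following.

* The *ideal step* $I(\mu,\cdot)$ chooses one vertex uniformly from each target ball. It is the zero measure if one of these balls is empty.
* If the points are regular in $T(\mu)$, then $P(\mu,\cdot)$ and $S(\mu)$ are the step and the report defined above, with three restrictions. Paths may use exactly the vertices within distance $2$ of $[a,z_{40}]$. The set $C_s$ is restricted to $B(z_s,1)$. The sum (4) is restricted to $B(b,3/2)$.
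* Otherwise, $P(\mu,\cdot)=I(\mu,\cdot)$ and $S(\mu)=0$.

These definitions commute with isometries and involve only $n,k,d$. We treat $P$ and $I$ as matrices indexed by markers.

**Lemma 4.1.** *(a) $P(\mu,\cdot)$ and $S(\mu)$ depend only on the points in $T(\mu)$. Both $P(\mu,\cdot)$ and $I(\mu,\cdot)$ are supported on $B(z_{20},2\eta)\times B(z_{40},2\eta)$, so a step changes the direction by $O(\eta)$.*

*(b) For every point set, $\sum_{\mu'}|P(\mu,\mu')-I(\mu,\mu')|\le C\eta$ and $|S(\mu)|\le C\zeta$.*

*(c) Let the sample be typical, let $b$ be a vertex within $O(\varepsilon)$ of an interior point, and rescale at $b$. Then $V(a,b)=(P^mS)(a,b)$ for every marker $(a,b)$.*

*Proof.* For (a) and (b) we may assume regularity in $T(\mu)$. By Lemma 2.3, the neighborhoods of all the vertices used lie in $T(\mu)$. By Lemma 3.1, all the distances used have error $O(\varepsilon)$. As $\varepsilon=\eta^3$, the set $C_s$ lies between the balls of radius $(1\pm C\eta)\eta$ around $z_s$. Both balls contain $(1+O(\eta))k\eta^d$ vertices. This proves the claims about $P$. The bound on $S$ follows from Lemma 2.3.

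For (c), the sample is regular in $B(0,100m)$, and the probe stays in $B(0,50m)$. Near the probe, the unrestricted $\hat d$ also has error $O(\varepsilon)$ on bounded distances, so the relevant shortest paths stay within $O(\sqrt\varepsilon)$ of straight segments. Moreover $C_s\subseteq B(z_s,2\eta)$, and all radii there are $1+O(\zeta)$. Hence none of the three restrictions has any effect. ∎

### 4.2 The signal in one-way edges

We first compute what the probe would report if it knew the true geometry. Let
$$S^*(v,e)=\frac1k\sum_{u\in B(v,3/2)}\big(\mathbb 1[u\to v]-\mathbb 1[v\to u]\big)\langle u-v,e\rangle,\qquad Y(\mu)=\frac1{k\eta^d}\sum_{v\in B(z_{40},\eta)}S^*(v,e_\mu),$$
except that $Y(\mu)=0$ if the points are not regular in $B(z_{40},5)$. Then $Y(\mu)$ depends only on the points in this last ball, and $|Y|\le C\zeta$.

Suppose the points are regular in $B(b,100)$. After one step from $\mu=(a,b)$, the sum (4) has $O(\zeta k)$ nonzero terms, each within $O(\eta)$ of the corresponding term of $S^*$. Together with Lemma 4.1(b), this gives
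$$|(PS)(\mu)-Y(\mu)|\le C\eta\zeta. \tag{5}$$

**Lemma 4.2.** *Suppose the points in $B(z_{40},5)\subseteq B(0,100m)$ form a Poisson process of intensity $\kappa g$, where $g$ satisfies (3). Then*
$$\mathbb E\,Y(\mu)=-\langle\gamma,e_\mu\rangle/d+O(\zeta r_*).$$

*Proof.* Write $e=e_\mu$. By Lemma 2.1 and Cauchy–Schwarz, dropping the regularity condition changes the expectation negligibly. Since $g=1+O(\zeta)$, Mecke's formula reduces the claim to the same estimate for $\mathbb E\,S^*(v,e)$, where $v$ is an added point.

Let $F(\tau)=\mathbb P(\mathrm{Poisson}(\tau)\le k-1)$ and $\nu(x,s)=\kappa\int_{B(x,s)}g$. Applying Mecke's formula again,
$$\mathbb E\,S^*(v,e)=\frac\kappa k\int_{\|y\|\le3/2}g(v+y)\,\langle y,e\rangle\,\Big[F\big(\nu(v+y,\|y\|)\big)-F\big(\nu(v,\|y\|)\big)\Big]dy .$$
Write $y=s\theta$ with $\|\theta\|=1$. The bracket is negligible unless $s=1+O(\zeta)$. In that range put $\tau=\nu(v,s)$. By (3), $\nu(v+y,s)$ lies between $\tau\exp(q_-)$ and $\tau\exp(q_+)$, where $q_\pm=\langle\gamma,\theta\rangle\pm C\zeta r_*$.

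As $F$ is decreasing, the bracket lies between the two functions $F(\tau\exp q_\pm)-F(\tau)$. Each has constant sign and a negligible integral outside our range. Since $\int_0^\infty F=k$, their integrals over $\tau>0$ are
$$k\big(\exp(-q_\pm)-1\big)=-k\langle\gamma,\theta\rangle+O(k\zeta r_*).$$
In our range $g(v+y)\langle y,e\rangle=\langle\theta,e\rangle+O(\zeta)$ and $\kappa\,dy=(1+O(\zeta))\,d\tau\,d\theta$, where $d\theta$ is the uniform probability measure on the sphere. Therefore
$$\mathbb E\,S^*(v,e)=-\int\langle\theta,e\rangle\langle\gamma,\theta\rangle\,d\theta+O(\zeta r_*)=-\langle\gamma,e\rangle/d+O(\zeta r_*).\qquad∎$$

### 4.3 The probe forgets how it was aimed

The error $\eta\zeta$ in (5) may be far larger than the signal $r_*$. The following proposition shows that its mean is essentially a universal constant.

**Proposition 4.3.** *There is a number $\beta=\beta(n,k,d)$ with the following property. Let $\mu_0=(a,0)$ be a marker with direction $e$. Fix the points in the half-space $\{y:\langle y,e\rangle\le12\}$ arbitrarily, including $a$ and $0$. Let the points in the rest of $B(0,100m)$ be Poisson with intensity $\kappa g$, where $g$ satisfies (3). Then*
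$$\mathbb E\,(P^mS)(\mu_0)=\beta-\langle\gamma,e\rangle/d+O(\sqrt\eta\,r_*).$$
*This remains true if the first step $P(\mu_0,\cdot)$ is replaced by any measure that satisfies Lemma 4.1(a), has mass at most $1$, and has mass $1$ when both target balls are nonempty.*

*Proof.* Let $\pi_1$ be the first step and $\pi_j=\pi_1P^{j-1}$, so that we must estimate $\mathbb E\,\pi_mS$. Every reachable marker has direction $e+O(m\eta)=e+o(1)$. W.o.p., no ball of radius $\eta$ in the Poisson region is empty, and then every $\pi_j$ has mass $1$.

*Independence.* Define the *height* of a point $y$ as $\langle y,e\rangle$, and the height of a marker as that of its second point. For $j\ge1$, markers in the support of $\pi_j$ have height at least $39$. By Lemma 4.1(a), $\pi_j(\mu)$ is determined by the points of height at most $5$ above that of $\mu$.

Say that a bounded function $Z(\mu)$ *looks ahead* if it is determined by $\mu$ and the points of $B(0,100m)$ of height at least $14$ above that of $\mu$. Let $\bar Z(\mu)$ be its expectation for fixed $\mu$. For such a function,
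$$\mathbb E\,\pi_jZ=\mathbb E\,\pi_j\bar Z\qquad(j\ge1). \tag{6}$$
To see this, treat the markers with height in each interval $[i,i+1)$ separately, and condition on the points of height at most $i+6$. These points determine the markers and their weights, and are independent of the points used by $Z$.

*Constant intensity.* Suppose first that $g\equiv1$, and write $\mathbb E_1$ for expectation in this case. Put $R=P-I$. Expanding according to the last ideal step gives the identity
$$\pi_mS=\sum_{t=1}^{m-1}\pi_{m-t}Z_t+\pi_1R^{m-1}S,\qquad Z_t=IR^{t-1}S .$$
By Lemma 4.1(b), $|Z_t|\le C\zeta(C\eta)^{t-1}$, and the last term is negligible.

Each $Z_t$ looks ahead. Indeed, the ideal step jumps to a marker whose first point is almost $20$ higher, and it examines nothing on the way. Moreover, $Z_t(\mu)$ depends on $\mu$ only through its second point and its direction. By invariance under isometries, $\bar Z_t$ is a constant $\beta_t$ depending only on $n,k,d$. Put $\beta=\sum_t\beta_t$. Then (6) shows that $\mathbb E_1\pi_mS-\beta$ is negligible.

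*General intensity.* Write
$$\pi_mS=\pi_{m-1}Y+W,\qquad W=\pi_{m-1}(PS-Y).$$
The function $Y$ looks ahead, so (6) and Lemma 4.2 give
$$\mathbb E\,\pi_{m-1}Y=-\langle\gamma,e\rangle/d+O(m\eta r_*).$$
The case $g\equiv1$ of this estimate shows that $\mathbb E_1W=\beta+O(m\eta r_*)$.

It remains to compare $\mathbb EW$ with $\mathbb E_1W$. These are expectations of the same bounded function of the points. Under both intensities, the neighborhood of the last step is w.o.p. regular, so $|W|\le C\eta\zeta$ w.o.p. by (5). By (2), the two processes have total variation distance at most $Cm^{1+d/2}r_*\sqrt k$. Hence, up to a negligible term,
$$|\mathbb EW-\mathbb E_1W|\le C\eta\Big(\frac m{\sqrt k}+m^2r_*\Big)\min\big\{1,\ m^{1+d/2}r_*\sqrt k\big\}\le C\eta\,m^{2d}r_* .$$
By (1), all of these errors are $O(\sqrt\eta\,r_*)$. ∎

### 4.4 Averaging many probes

A *hop* is an ordered pair $(u,w)$ of central vertices with $\ell\le\hat d(u,w)\le2\ell$. Its *sites* are the deep vertices $b$ such that
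$$\ell\le\hat d(w,b)\le2\ell\qquad\text{and}\qquad\hat d(u,b)\ge\hat d(u,w)+\hat d(w,b)-\eta^2\ell .$$
The *starting pairs* of a site $b$ are the pairs $(a,b)$ where $a$ lies on a shortest path from $w$ to $b$ and $19\le\hat d(a,b)\le21$. Let $V(b)$ be the average of $V(a,b)$ over these pairs, and let $Q(u,w)$ be the average of $V(b)$ over all sites.

**Theorem 4.4.** *W.o.p., every hop $(u,w)$ satisfies*
$$Q(u,w)=\beta-\frac{r(w)}d\,\langle\nabla\log p(w),e_0\rangle+O(\sqrt\eta\,r_*),\qquad e_0=\frac{w-u}{\|w-u\|}.$$

*Proof.* It suffices to treat one pair of labels, so condition on the positions of $u$ and $w$. Put $r_0=r(w)$. We may assume that $w$ is interior and that $\ell r_0/2\le\|u-w\|\le3\ell r_0$, since otherwise no typical sample makes $(u,w)$ a hop. The other points form a Poisson process of intensity $np$ conditioned to have $n-2$ points. That event has probability $\Omega(n^{-1/2})$, so we may drop the conditioning. In this proof, height is measured along $e_0$.

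*Location of the sites.* Suppose the sample is typical. By Lemma 3.2 and the law of cosines, all sites lie in the cone
$$\mathcal C=\{x:\ \ell r_0/2\le\|x-w\|\le3\ell r_0,\ \ \angle(x-w,e_0)\le C\eta\}.$$
Also, every vertex within $c\eta\varepsilon$ of $w+\frac32\ell r_0e_0$ is a site. So there are at least $ck(\eta\ell)^d$ sites. Each has a starting pair, because edges have length less than $2$. By Lemmas 3.2 and 3.3, each starting pair, rescaled at its site, is a marker with direction $e_0+O(\eta)$.

*Sites are chosen from behind.* Cover $\mathcal C$ by $O(\ell^d)$ cubes from a grid of side $r_0$ with one axis along $e_0$. For a cube $U$, let $H_U$ be the half-space of points of height at most $10r_0$ above the bottom of $U$. Let $\mathcal L_U$ be the list of sites in $U$ together with their starting pairs.

On typical samples, $\mathcal L_U$ can be computed from the points in $H_U$. Indeed, by Lemma 3.3, no shortest path from $u$ to $w$, or from $u$ or $w$ to a vertex of $U$, rises more than $r_0$ above the top of $U$. So we may restrict to paths below that height and within $O(\varepsilon)$ of $w$. Their vertices are all deep, and their edges and edge lengths are determined by the points in $H_U$.

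Use this restricted computation to define $\mathcal L_U$ for every sample. Make the list empty if it would contain more than $Ck$ sites, or a pair that is not a marker with direction within $C\eta$ of $e_0$. Similarly, replace each $V(a,b)$ by $(P^mS)(a,b)$, computed after rescaling at $b$. By Lemma 4.1(c), these changes have no effect on typical samples. Now $|V(b)|\le C\zeta$ always holds.

*Conditional means.* Let $A_U$ be the set of points outside $H_U$ and within $200mr_0$ of $U$. Let $\bar V(b)$ be the conditional expectation of $V(b)$ given the sample outside $A_U$.

Take a starting pair in $\mathcal L_U$ with direction $e$, and rescale at its site. Since $m\|e-e_0\|=o(1)$, the part of $B(0,100m)$ on which we have conditioned lies in $\{y:\langle y,e\rangle\le12\}$. Conditioning further on this half-space and applying Proposition 4.3 gives
$$\bar V(b)=\beta-\frac{r_0}d\langle\nabla\log p(w),e_0\rangle+O(\sqrt\eta\,r_*). \tag{7}$$
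Here we used that $r(b)\nabla\log p(b)=r_0\nabla\log p(w)+O(\varepsilon r_*)$.

*Fluctuations.* Let $X_U=\sum_{b\in\mathcal L_U}(V(b)-\bar V(b))$, so that $|X_U|\le Ck\zeta$. Color the cubes with $O(m^d)$ colors so that cubes of the same color are more than $400mr_0$ apart. Order each color class by height.

The variable $X_{U'}$ is determined by the points in $H_{U'}\cup A_{U'}$. If $U'$ precedes $U$, this region is disjoint from $A_U$. Hence the $X_U$ of each color form a martingale difference sequence. By Azuma's inequality, w.o.p.
$$\Big|\sum_UX_U\Big|\le Cm^{d+1}\,k\zeta\,\ell^{d/2}.$$
Dividing by the number of sites, the contribution to $Q(u,w)$ is at most
$$Cm^{d+1}\zeta\,\eta^{-d}\ell^{-d/2}\ \le\ Cm^{d+1}\zeta\,\eta^{-d-3}\,r_*\ \le\ \eta r_* .$$
The first inequality, which uses $\ell^{-d/2}\le\ell^{-1}$, is where we need $d\ge2$. Together with (7), this completes the proof. ∎

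## 5 The Reconstruction Algorithm

**Theorem 5.1.** *Let $d\ge2$ and $\Lambda=\min\{k,n/k\}\ge(\log n)^{40d^3}$. There is a deterministic polynomial-time algorithm that, given only $G$ and $d$, outputs an embedding $\phi$ and numbers $\hat h(v)$ such that w.o.p.*
$$d^*(\phi)=O\big(\Lambda^{-1/(20d^2)}\big),\qquad\max_{u,v}\Big|\hat h(u)-\hat h(v)-\log\frac{p(u)}{p(v)}\Big|=O\big(\Lambda^{-1/(20d^2)}\big).$$

*Proof.* The claimed error is $O(\sqrt\eta)$. Assume that the sample is typical and that the conclusion of Theorem 4.4 holds. By Lemma 2.5 and convexity, all vertices within $O(r_*)$ of a segment joining two inner vertices are central. Also, for every vertex $v$, an inner vertex closest to $v$ in $d_G$ lies within distance $O(\varepsilon\log^2n)=O(\sqrt\eta)$ of $v$. It therefore suffices to treat inner vertices, and to give every other vertex the values of a closest inner one. Fix an inner vertex $v_0$.

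*Step 1: the density.* For each hop compute
$$\Delta(u,w)=\frac d2\,\hat d(u,w)\,\big(Q(w,u)-Q(u,w)\big).$$
The constant $\beta$ cancels. Theorem 4.4, Lemma 3.2 and Taylor's formula give
$$\Delta(u,w)=\log p(w)-\log p(u)+O(\sqrt\eta\,\varepsilon).$$
For an inner vertex $v$, find a chain with the fewest hops from $v_0$ to a vertex within $\hat d$-distance $2\ell$ of $v$. Following the segment $[v_0,v]$ shows that $O(1/\varepsilon)$ hops suffice. Let $\hat h(v)$ be the sum of $\Delta$ along the chain. After extending $\hat h$ as described above, every vertex satisfies
$$\hat h(v)=\log\big(p(v)/p(v_0)\big)+O(\sqrt\eta).$$

*Step 2: Euclidean distances.* We now have $\exp(-\hat h(v)/d)=(1+O(\sqrt\eta))\,r(v)/r(v_0)$. Give each edge between deep vertices $y,z$ the new length
$$\lambda(y,z)\exp\Big(-\frac{\hat h(y)+\hat h(z)}{2d}\Big),$$
and let $D$ be the resulting shortest-path distance. By Lemma 3.1(a), $r(v_0)$ times the new length lies between $(1-C\sqrt\eta)\|y-z\|$ and $(1+C\sqrt\eta)\|y-z\|+C\varepsilon r_*$. The construction in Lemma 3.1(b), with steps of length $\Theta(r_*)$, then gives
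$$r(v_0)D(u,v)=\|u-v\|+O(\sqrt\eta)\qquad\text{for all inner }u,v. \tag{8}$$

*Step 3: triangulation.* Let $\Gamma(u,v)=\frac12\big(D(v_0,u)^2+D(v_0,v)^2-D(u,v)^2\big)$. By (8),
$$r(v_0)^2\,\Gamma(u,v)=\langle u-v_0,v-v_0\rangle+O(\sqrt\eta).$$
Choose inner vertices $v_1,\dots,v_d$ that maximize the determinant of $\hat\Gamma=(\Gamma(v_i,v_j))_{i,j\le d}$, and set
$$\phi(v)=\hat\Gamma^{-1/2}\big(\Gamma(v_i,v)\big)_{i\le d}.$$
Let $A$ be the matrix with columns $v_i-v_0$. Inner vertices come within $o(1)$ of every point of $\Omega$, so our choice ensures $|\det A|\ge c$. Hence $\hat\Gamma$ is positive definite, and
$$r(v_0)\phi(v)=(A^{\mathsf T}A)^{-1/2}A^{\mathsf T}(v-v_0)+O(\sqrt\eta).$$
The matrix $(A^{\mathsf T}A)^{-1/2}A^{\mathsf T}$ is orthogonal, so $d^*(\phi)=O(\sqrt\eta)$.

The algorithm consists of shortest-path computations, $m$ rounds of dynamic programming on pairs of vertices, and a search over $d$-tuples. It therefore runs in polynomial time. ∎

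## 6 Extensions to Other Domains

### 6.1 Reconstruction on an unknown manifold

Let $M$ be a smooth, compact, connected submanifold of a Euclidean space, without boundary and of dimension $d\ge2$. Let $p$ be a smooth positive density on $M$, and define nearest neighbors using either the ambient or the geodesic distance. Graph distances see only the metric of $M$ multiplied by $p^{2/d}$. The probe separates the metric from the density.

**Theorem 6.1.** *Suppose $(\log n)^{40d^3}\le k\le n^{1/(2d+1)}$. Then Steps 1 and 2 w.o.p. produce $\hat h$ and $D$ such that, for all vertices $u,v$,*
$$\hat h(u)-\hat h(v)=\log\frac{p(u)}{p(v)}+O(\sqrt\eta),\qquad r(v_0)D(u,v)=\operatorname{dist}_M(u,v)+O(\sqrt\eta).$$
*The constants may now depend on $M$.*

*Proof.* In normal coordinates on a ball of radius $s$, the ambient, geodesic and coordinate distances agree up to a factor $1+O(s^2)$. The volume density is $1+O(s^2)$ and has gradient $O(s)$. To rescale at $x$ now means to take normal coordinates at $x$ and divide by $r(x)$. The rescaled intensity still satisfies (3), with the same $\gamma$.

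Lemma 2.1 holds for the lenses in all these charts, by the same union bound. In $B(0,100m)$, true and coordinate distances agree up to a factor $1+O(m^2r_*^2)=1+O(\zeta)$. So Lemmas 2.3, 3.1 and 4.1 hold for the true graph, and no vertex is lopsided. Lemmas 3.2 and 3.3 hold in normal coordinates at $w$, where lengths are distorted by only $1+O(\varepsilon^2)$.

Next we check Proposition 4.3. Let $\mathcal E$ be the event that every vertex of $B(0,99m)$ of height at least $15$ has the same $k$ nearest neighbors in the true and the coordinate distances. For one vertex, the coordinate distances to its $k$th and $(k+1)$st neighbors differ by $O(m^2r_*^2)$ with probability $O(km^2r_*^2)$. Our assumption on $k$ says that $k^2r_*\le1$, so Mecke's formula gives
$$\mathbb P(\mathcal E^c)=O(k^2m^{d+2}r_*^2)=O(m^{d+2}r_*).$$
On $\mathcal E$, the true probe follows the Euclidean rule from its second step on. The proposition allows a different first step. The event $\mathcal E^c$ changes the expected report by $O(\zeta m^{d+2}r_*)=O(\sqrt\eta\,r_*)$. So the proposition holds, with the same $\beta$.

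For Theorem 4.4, define the cubes and half-spaces in normal coordinates at $w$. Near a site $b$, the change to normal coordinates at $b$ has derivative within $O(\varepsilon)$ of a fixed orthogonal map. On the rescaled ball $B(0,100m)$ it is thus within $O(m\varepsilon)=o(1)$ of an isometry, and the conditioned region still lies in $\{y:\langle y,e\rangle\le12\}$. The rest of that proof is unchanged. Finally, in Steps 1 and 2 we replace segments by minimizing geodesics. ∎

### 6.2 Reconstruction on the line is impossible

**Theorem 6.2.** *Let $d=1$ and $k\le n^{1/20}$. For any two positive Lipschitz densities on compact intervals, the total variation distance between the corresponding distributions of $G$ tends to zero.*

An embedding with vanishing distortion determines the density up to an affine map. So no algorithm, efficient or not, can succeed for both the uniform density and a non-uniform one.

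*Proof.* Sort the points as $x_1<\dots<x_n$. The original labels form an independent uniform permutation, so it suffices to consider the sorted graph.

Let $J=\lfloor n^{0.45}\rfloor$ and $\delta=(\log n)/\sqrt J$. Split the $n-1$ gaps into consecutive blocks of between $J$ and $2J$ gaps. Call the endpoints of the blocks *junctions*. The *scale* $t_j$ of block $j$ is its mean gap, and its *shape* is its vector of gaps divided by $t_j$. By Chernoff bounds, with high probability every block has length $O(J/n)$ and
$$|t_{j+1}/t_j-1|\le\delta\qquad\text{for all }j. \tag{9}$$

Given the junctions, the points inside each block are the order statistics of independent points, whose density is $1+O(J/n)$ times the uniform one. So, at a cost of $O(J/\sqrt n)+o(1)=o(1)$ in total variation, we may take the shapes to be independent, distributed as for uniform points, and independent of the junctions.

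The graph is determined by the signs of the forms
$$(x_l-x_i)-(x_i-x_h),\qquad i-k\le h<i<l\le i+k .$$
Each form involves at most $2k$ consecutive gaps, so it straddles at most one junction. Call the junction between blocks $j$ and $j+1$ *tight* if, for the given shapes, some form changes sign as $t_{j+1}/t_j$ ranges over $[1-\delta,1+\delta]$. On the event (9), the graph is a fixed function of the shapes and of the scale ratios at the tight junctions.

Tight junctions are rare. With probability $1-o(1)$, all entries of the two adjoining shapes are at most $\log^2n$. A form can then change sign only if its absolute value at $t_j=t_{j+1}=1$ is at most $2k\delta\log^2n$. That value is a signed sum of entries. Given all but one of these entries, each at most $\log^2 n$, the remaining one is a scaled Beta variable with density at most $2$. There are $O(k^3)$ straddling forms, so a junction is tight with probability
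$$o(1)+O(k^4\delta\log^2n)=o(1).$$
Alternate junctions depend on disjoint blocks. Hence, with high probability, all runs of consecutive tight junctions have length $O(\log n)$.

Fix shapes with this property. The junctions are still distributed as in the original sample. In that sample, condition on $x_1$, $x_n$ and the junctions that are not tight. The points between two consecutive such junctions are again order statistics of independent points, now with density $1+O(J\log n/n)$ times the uniform one. Their relative positions determine the scale ratios at the tight junctions. The joint law of these ratios is therefore within $O(J\log n/\sqrt n)+o(1)=o(1)$ of a law that does not depend on $p$. The same then holds for the graph. ∎

## 7 Conclusions and further work

An unweighted nearest-neighbor graph of polylogarithmic degree determines its point cloud in every dimension except the first. Several questions remain.

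First, what is the exact threshold for $k$? Here is a heuristic, which we have not made rigorous. A conformal map displaces the center of each neighborhood by a fraction $r_*$ of its radius, while a vertex can move by a fraction $1/k$ without changing the graph. This suggests that the map can be detected when $n(kr_*)^2\to\infty$. The thresholds for locating most vertices would then be $k\gg n^{1/4}$ on the line, $k\to\infty$ in the plane, and a sufficiently large constant $k$ for $d\ge3$.

Second, our bound on the distortion is unlikely to be optimal. It would be interesting to find the best possible rate as a function of $n$ and $k$.

Third, our signal comes from the directions of the edges. We do not know whether the undirected nearest-neighbor graph suffices at the same degree.

Finally, the cancellation of bias in Proposition 4.3 uses little beyond locality, independence and symmetry. It may help in other geometric inference problems where a weak signal must be averaged in a frame learned from the same data.
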